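\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T^2}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}

\begin{document}

\title[Instability of non-parallel sinusoidal Euler flows]{Nonlinear instability of all non-parallel sinusoidal Euler flows on a flat two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sinusoidal Euler flows related to the least eigenvalue of a flat two-torus are stable up to translations. Whether a single such flow is stable, under perturbations that carry no flux, is a question going back to Marchioro and Pulvirenti. We give a negative answer for every sinusoidal flow that is not a parallel flow, for every eigenvalue and on every flat torus. Each of these flows is a $C^\infty$ limit of travelling waves with zero flux and nonzero speed. The construction also applies to nondegenerate steady states and to isolated energy maximizers having a non-contractible streamline. On the square torus we compute the drift caused by small perturbations, and exhibit trigonometric initial data that drift forever. For the parallel least eigenstate of a short torus we show that a perturbation of size $\delta$ needs a time of order at least $\delta^{-3}|\log\delta|^{-1/2}$ to move the phase.
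\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Euler flows with zero flux on a flat torus}
Let $\Lambda\subset\R^2$ be a lattice and $\T=\R^2/\Lambda$. We consider the Euler equations
\[
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\qquad \nabla\cdot\mathbf v=0,\qquad \x=(x_1,x_2)\in\T .
\]
They conserve the total flux $\int_{\T}\mathbf v\,d\x$. Adding a small constant vector to a steady velocity makes the whole pattern slide. Hence every nonzero steady vorticity is unstable for a trivial reason if perturbations may carry flux. We exclude this effect: \emph{all flows in this paper have zero total flux.}

Write $\mathbf b^\perp=(b_2,-b_1)$ and $\nabla^\perp\psi=(\nabla\psi)^\perp$, and let $K$ be the inverse of $-\Delta$ on functions of mean zero. The vorticity $\omega=\partial_1v_2-\partial_2v_1$ then solves
\begin{equation}\label{euler}
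\partial_t\omega+\mathbf v\cdot\nabla\omega=0,\qquad \mathbf v=\nabla^\perp K\omega .
\end{equation}
A bounded datum of mean zero generates a unique global bounded solution, which is smooth if the datum is \cite{Y,MP}. The energy $E(\omega)=\frac12\int_{\T}\omega K\omega\,d\x$ is conserved, and $\omega(t)$ stays in the class $\mathcal R(\omega(0))$ of functions equimeasurable with $\omega(0)$.

Let $\bar\omega$ be a bounded steady solution, with stream function $\bar\psi=K\bar\omega\in C^1(\T)$ and velocity $\bar{\mathbf v}$. We use the following terms.
\begin{itemize}
\item The flow is \emph{parallel} if $\mathbf b\cdot\nabla\bar\psi\equiv0$ for some constant vector $\mathbf b\ne\mathbf 0$.
\item An \emph{open streamline} is a non-contractible simple closed curve on which $\bar\psi$ is constant and $\nabla\bar\psi$ does not vanish.
\item A \emph{travelling wave} is a solution of \eqref{euler} of the form $\Omega(\x-t\mathbf c)$ with $\mathbf c\neq\mathbf 0$. We call $\Omega$ its profile.
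\end{itemize}

\subsection{Sinusoidal flows and their orbital stability}
Let $\Lambda^*=\{\mathbf k\mid \mathbf k\cdot\Lambda\subset2\pi\mathbb Z\}$. For an eigenvalue $\lambda>0$ of $-\Delta$, the real eigenspace $\mathcal V_\lambda$ consists of the real-valued combinations of the functions $e^{i\mathbf k\cdot\x}$ with $\mathbf k$ in
\[
\Sigma_\lambda=\{\mathbf k\in\Lambda^*\mid|\mathbf k|^2=\lambda\}.
\]
Every element of $\mathcal V_\lambda$ is a steady solution of \eqref{euler}, called a \emph{sinusoidal flow} or an \emph{eigenstate}.

Let $\lambda_1$ be the least positive eigenvalue. Arnold's method \cite{A} shows that the space $\mathcal V_{\lambda_1}$ is stable as a whole. Wirosoetisno and Shepherd \cite{WS} proposed to control the amplitudes by higher moments of the vorticity. The following theorem is due to Wang and Zuo for rectangular and square tori, and to Wang in general.

\begin{theorem}[\cite{WZ,W}]\label{orb}
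Let $\bar\omega\in\mathcal V_{\lambda_1}$ and $1<p<\infty$. For every $\varepsilon>0$ there is $\delta>0$ such that all smooth solutions of \eqref{euler} satisfy
\[
\|\omega(0)-\bar\omega\|_{L^p}<\delta\ \Longrightarrow\ \min_{\mathbf p\in\T}\|\omega(t)-\bar\omega(\cdot-\mathbf p)\|_{L^p}<\varepsilon\quad\forall\,t\ge0 .
\]
\end{theorem}

Quantitative versions are given in \cite{E,WWZ}. The remaining question is whether the translation $\mathbf p$ can be dropped. It goes back to \cite[p.~112]{MP}. Wang and Zuo \cite{WZ} leave it open and point out that a positive answer would require further invariants. Elgindi \cite{E} poses it for flows with zero flux, and notes that he knows no nontrivial stable steady state on the torus. It is stated as open again in \cite{W}.

The known instability mechanisms do not decide this question. Least eigenstates have no growing modes, and growth of H\"older norms of the vorticity \cite{Ko} is compatible with stability in $L^p$. For higher eigenvalues, growing modes have been found for special flows, such as Kolmogorov flows on long tori \cite{MS,FSV} and Taylor--Green vortices \cite{CCDV}.

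\subsection{Main results}
Our principal result settles the question for all non-parallel sinusoidal flows.

\begin{theorem}\label{main}
Let $\T$ be any flat two-torus, let $\lambda>0$ be any eigenvalue, and let $\bar\omega\in\mathcal V_\lambda$ be non-parallel. Then $\bar\omega$ is a limit in $C^\infty(\T)$ of profiles of smooth travelling waves. Moreover, there is $\varepsilon_0>0$ such that for all $m\in\mathbb N$ and $\delta>0$ some smooth solution of \eqref{euler} satisfies
\begin{equation}\label{inst}
\|\omega(0)-\bar\omega\|_{C^m}<\delta,\qquad \sup_{t>0}\|\mathbf v(t)-\bar{\mathbf v}\|_{L^1}\ge\varepsilon_0 .
\end{equation}
\end{theorem}

\begin{remark}
It follows that $\bar\omega$ is unstable in the energy norm and in the $L^p$ norm of the vorticity for all $1\le p\le\infty$. In particular, for $A\sin(x_1+\alpha)+B\sin(x_2+\beta)$ with $AB\neq0$, and for every other non-parallel least eigenstate, no additional invariant can remove the translations from Theorem \ref{orb}.
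\end{remark}

The mechanism is not limited to eigenstates.

\begin{theorem}\label{gen}
Let $\bar\omega$ be a bounded non-parallel steady solution with an open streamline.
\begin{itemize}
\item[(i)] Suppose that $-\Delta\bar\psi=f(\bar\psi)$ with $f\in C^\infty(\R)$, and that
\begin{equation}\label{nd}
-\Delta\phi=f'(\bar\psi)\phi,\quad \int_{\T}\phi\,\bar\psi^{\,n}d\x=0\ \ \forall\,n\ge0
\quad\Longrightarrow\quad \phi\in\operatorname{span}\{\partial_1\bar\psi,\partial_2\bar\psi\}.
\end{equation}
Then the conclusions of Theorem \ref{main} hold for $\bar\omega$.
\item[(ii)] Suppose that $\bar\omega$ maximizes $E$ on $\mathcal R(\bar\omega)$, and that all maximizers close to $\bar\omega$ in $L^2$ are translates of $\bar\omega$. Let $1\le p<\infty$. Then $\bar\omega$ is a limit in $L^p$ of uniformly bounded profiles of travelling waves, and \eqref{inst} holds with $L^p$ in place of $C^m$.
\end{itemize}
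\end{theorem}

The maximizers in (ii) are stable up to translations by Burton's method \cite{B2,W}. Thus the variational property that gives their orbital stability also forces their Lyapunov instability.

Travelling waves are special solutions. The next theorem shows that drift is also the typical response to a perturbation. Let $\zeta$ be the sawtooth function on $\R^2/(2\pi\mathbb Z)^2$ given by $\zeta=x_1-x_2-\pi$ for $0<x_1-x_2<2\pi$.

\begin{theorem}\label{drift}
Let $\T=\R^2/(2\pi\mathbb Z)^2$, and let $\bar\omega$ be as in {\rm(i)} or {\rm(ii)} below. For every $\varepsilon>0$ there is $\delta_0>0$ with the following property. Let $\omega(0)=\bar\omega+\delta\eta_0$, where $0<\delta<\delta_0$ and $\eta_0$ is smooth, of mean zero, with $\|\eta_0\|_{L^2}\le1$. Then there is a smooth path $\mathbf p:[0,\infty)\to\R^2$ such that $\|\omega(t)-\bar\omega(\cdot-\mathbf p(t))\|_{L^2}\le\varepsilon$ for all $t\geq 0$, and the following holds.
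\begin{itemize}
\item[(i)] If $\bar\omega=\cos x_1-\cos x_2$ and $\eta_0(x_2,x_1)=-\eta_0(x_1,x_2)$, then for all $t\ge0$
\[
|\mathbf p(t)-\delta t\,V(\eta_0)(1,1)|\le\varepsilon(1+\delta t),\qquad
V(\eta_0)=\frac{\int_{\T}\zeta\eta_0\,d\x}{8\pi^2\big(1-\frac{\pi}{\sqrt2}\cot\frac{\pi}{\sqrt2}\big)} .
\]
\item[(ii)] If $\bar\omega=A\cos x_1+B\cos x_2$ with $0<A<B$, then
\[
|\mathbf p(t)-\delta t\,V(\eta_0)(1,0)|\le\varepsilon\qquad\text{for }0\le t\le(\varepsilon\delta)^{-1},
\]
where $V$ is a nonzero bounded linear functional on $L^2$ depending only on $A,B$.
\end{itemize}
\end{theorem}

\begin{remark}
By (i), for small $\delta$ the solution starting from $\cos x_1-\cos x_2+\delta\sin(x_1-x_2)$ winds around the torus forever, with mean drift velocity approximately $-0.186\,\delta\,(1,1)$. In (ii) no symmetry is assumed, and every direction $\eta_0$ outside one hyperplane is destabilizing.
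\end{remark}

Parallel flows behave differently, since translation along the streamlines does not change them. \emph{We do not decide whether the parallel least eigenstates are stable for all time.} On a short torus we can show that any instability is far slower than the drift above.

\begin{theorem}\label{par}
Let $\T=\R^2/(2\pi\nu\mathbb Z\times2\pi\mathbb Z)$ with $0<\nu<1$. There are $C,\delta_0>0$ such that every smooth solution with $\|\omega(0)-\cos x_2\|_{L^2}\le\delta<\delta_0$ satisfies
\[
\|\omega(t)-\cos x_2\|_{L^2}\le C\delta+C\delta^3|\log\delta|^{1/2}\,t\qquad\forall\,t\ge0 .
\]
\end{theorem}

Let us describe the proofs. In the frame of a travelling wave the flow is steady but has nonzero flux. Its stream function is therefore multivalued and cannot be inserted into the relation $\omega=f(\psi)$. We absorb its period in a channel of open streamlines. This gives a regular perturbation of the steady problem that retains both its variational structure and its translation identities, and it leads to Theorem \ref{gen}.

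A given eigenstate may have no open streamline, and it may violate \eqref{nd}. Both happen for $\cos x_1+\cos x_2$. However, being a limit of travelling waves is a closed condition, so it suffices to treat a dense subset of $\mathcal V_\lambda$. Open streamlines then come from Morse theory, and \eqref{nd} comes from a theorem of Duistermaat and van der Kallen \cite{DK} on powers of Laurent polynomials.

Several ingredients have earlier sources. Steady states are perturbed by adjusting the nonlinearity in \cite{CS,CEW}, and smooth steady states without a global relation $\omega=f(\psi)$ are built in \cite{EH}. Moments of least eigenstates were analyzed by explicit computation in \cite{WS,W}. For a general eigenvalue we replace this by \cite{DK} and Hilbert's finiteness argument from invariant theory. The path $\mathbf p$ is defined through Fourier phases, as in \cite{JYZ}. The work closest to Theorem \ref{drift}(i) is that of Dahne and Jia \cite{DJ} on the equation linearized at $\cos x_1+\cos x_2$. They prove inviscid damping away from the generalized zero modes. Up to a translation, $\zeta$ is a combination of two of their adjoint zero modes. The functionals in Sections 5 and 6 are localized forms of the classical impulse and Casimirs.

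Section 2 collects the tools, and Section 3 constructs the travelling waves. Theorems \ref{main}, \ref{drift} and \ref{par} are proved in Sections 4, 5 and 6, respectively.

\section{Preliminaries}

\subsection{Notation and quoted results}
Integrals without a domain are taken over $\T$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\T)$. We write $\mathbf e_1,\mathbf e_2$ for the standard basis of $\R^2$. Integration by parts gives
\begin{equation}\label{mom}
\int\Delta\psi\,\nabla\psi\,d\x=\mathbf 0\qquad\forall\,\psi\in H^2(\T).
\end{equation}
In particular, $\int\omega\mathbf v\,d\x=\mathbf 0$ for solutions of \eqref{euler}.

\begin{lemma}[\cite{DK}]\label{dk}
Let $\varphi=\sum_{\mathbf k\in\Lambda^*} z_{\mathbf k}e^{i\mathbf k\cdot\x}$ be a finite sum with complex coefficients. If $\int\varphi^n d\x=0$ for all $n\ge1$, then $\mathbf 0$ is not in the convex hull of $\{\mathbf k\mid z_{\mathbf k}\ne0\}$.
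\end{lemma}

\begin{lemma}[\cite{B1}, Theorem 4]\label{bur}
For $w_0,\theta\in L^2(\T)$, the functional $w\mapsto\langle w,\theta\rangle$ attains its supremum on $\mathcal R(w_0)$.
\end{lemma}

\subsection{Two facts about travelling waves}
In this subsection $\bar\omega$ is a bounded non-parallel steady solution.

\begin{lemma}\label{flip}
There is $\varepsilon_0>0$ such that every travelling wave whose profile is close enough to $\bar\omega$ in $L^1$ satisfies $\|\mathbf v(t)-\bar{\mathbf v}\|_{L^1}\ge2\varepsilon_0$ at some time $t>0$.
\end{lemma}

\begin{proof}
Since $\bar\omega$ is non-parallel, it has nonzero Fourier coefficients at two linearly independent vectors $\mathbf k_1,\mathbf k_2$. Given a travelling wave $\Omega(\x-t\mathbf c)$, choose $i$ with $\mathbf k_i\cdot\mathbf c\ne0$. At time $\pi/|\mathbf k_i\cdot\mathbf c|$, the $\mathbf k_i$-th Fourier coefficient of the vorticity is minus that of $\Omega$. It is therefore close to minus that of $\bar\omega$. Finally, the $\mathbf k_i$-th coefficient of $\omega(t)-\bar\omega$ is bounded by $C\|\mathbf v(t)-\bar{\mathbf v}\|_{L^1}$.
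\end{proof}

The next lemma removes the Lagrange multipliers produced by translation invariance.

\begin{lemma}\label{mult}
Let $\psi\in H^2(\T)$ be close enough to $\bar\psi$ in $H^1$. Suppose that
\begin{equation}\label{two}
-\Delta\psi=\Omega+\mathbf b\cdot\nabla\bar\psi,\qquad \Omega\,(\nabla\psi-\mathbf a)=\nabla Q
\end{equation}
for some $\Omega\in L^\infty(\T)$, $Q\in H^1(\T)$ and $\mathbf a,\mathbf b\in\R^2$. Then $\mathbf b=\mathbf 0$, and $\Omega(\x-t\mathbf a^\perp)$ solves \eqref{euler}.
\end{lemma}

\begin{proof}
Integrating the first equation gives $\int\Omega\,d\x=0$. Integrating the second then gives $\int\Omega\nabla\psi\,d\x=\mathbf 0$. Multiply the first equation by $\mathbf b\cdot\nabla\psi$ and use \eqref{mom} to get
\[
\int(\mathbf b\cdot\nabla\bar\psi)(\mathbf b\cdot\nabla\psi)\,d\x=0 .
\]
This quadratic form in $\mathbf b$ is positive definite for $\psi=\bar\psi$, because the flow is non-parallel. It remains so for nearby $\psi$, hence $\mathbf b=\mathbf 0$. Thus $\nabla^\perp K\Omega=\nabla^\perp\psi$, and
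$\nabla\cdot\big(\Omega(\nabla^\perp\psi-\mathbf a^\perp)\big)=\nabla\cdot\nabla^\perp Q=0$.
This is \eqref{euler} for $\Omega(\x-t\mathbf a^\perp)$.
\end{proof}

\subsection{Absorbing a flux in a channel}\label{chan}
Let $\bar\psi\in C^1(\T)$ have an open streamline at level $s_0$. Move this curve by the flow of a smooth vector field along which $\bar\psi$ increases. We obtain $r>0$ and an open annulus $U$ around the curve, fibred by the level curves with $|\bar\psi-s_0|<r$. The set
\[
U'=\{\x\in U\mid|\bar\psi(\x)-s_0|\le 3r/4\}
\]
is a compact non-contractible annulus, so $\T\setminus U'$ is connected.

Fix $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,s_0-r/2]$ and $\chi=1$ on $[s_0+r/2,\infty)$. The continuous field $\mathbf 1_U\nabla(\chi(\bar\psi))$ is locally a gradient. It is not the gradient of a function on $\T$: such a function would be constant on $\T\setminus U'$, and yet would increase by $1$ across $U$. Therefore
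\[
\mathbf 1_U\nabla(\chi(\bar\psi))=\mathbf q-\nabla Y
\]
for some $Y\in C^1(\T)$ and some constant vector $\mathbf q\neq\mathbf 0$. The function $\ell=Y+\chi(\bar\psi)$ satisfies $\nabla\ell=\mathbf q$ on $U$. For $c,s\in\R$ define
\begin{align*}
\Theta_c(\x,s)&=s-cY(\x)+c\,\mathbf 1_U(\x)\big[\chi(s-c\ell(\x))-\chi(\bar\psi(\x))\big],\\
m_c(\x,s)&=\partial_s\Theta_c(\x,s)=1+c\,\mathbf 1_U(\x)\chi'(s-c\ell(\x)).
\end{align*}
Uniformly in $\x$ and $s$,
\begin{equation}\label{close}
|\Theta_c(\x,s)-s|+|m_c(\x,s)-1|\le C|c| .
\end{equation}

\begin{lemma}\label{key}
Let $\psi\in C(\T)$ and $\|\psi-\bar\psi\|_{L^\infty}+|c|\|\ell\|_{L^\infty}<r/4$. Then $\Theta_c(\cdot,\psi)=\psi-cY$ and $m_c(\cdot,\psi)=1$ outside $U'$. If $\psi\in C^1(\T)$, then $\Theta_c(\cdot,\psi)\in C^1(\T)$ and
\begin{equation}\label{grad}
\nabla\big[\Theta_c(\cdot,\psi)\big]=m_c(\cdot,\psi)\,(\nabla\psi-c\mathbf q).
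\end{equation}
\end{lemma}

\begin{proof}
On $U\setminus U'$ the numbers $\bar\psi$ and $\psi-c\ell$ are both above $s_0+r/2$ or both below $s_0-r/2$. This proves the first assertion. It also proves \eqref{grad} outside $U'$, where $\nabla Y=\mathbf q$. On $U$ we have $\Theta_c(\cdot,\psi)=\psi-c\ell+c\chi(\psi-c\ell)$, and \eqref{grad} follows from $\nabla\ell=\mathbf q$.
\end{proof}

\section{Construction of travelling waves}

We keep the notation of Section \ref{chan}.

\begin{proof}[Proof of Theorem \ref{gen}(i)]
Here $\bar\psi$, $Y$ and $\ell$ are smooth. The operator $L=-\Delta-f'(\bar\psi):H^2\to L^2$ has finite-dimensional kernel, and its range is $(\ker L)^\perp$. By \eqref{nd} there is therefore an integer $D$ such that every $\phi\in\ker L$ orthogonal to $1,\bar\psi,\dots,\bar\psi^D$ is a combination of $\partial_1\bar\psi$ and $\partial_2\bar\psi$.

For $\mu\in\R^{D+1}$ put $f_\mu(s)=f(s)+\sum_{n=0}^D\mu_ns^n$, and define
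\[
\mathcal G(\psi,\mu,\mathbf b,c)=-\Delta\psi-m_c(\cdot,\psi)\,f_\mu\big(\Theta_c(\cdot,\psi)\big)-\mathbf b\cdot\nabla\bar\psi .
\]
We work near $(\bar\psi,0,\mathbf 0,0)$ in $H^2\times\R^{D+1}\times\R^2\times\R$. By Lemma \ref{key}, the factor $\mathbf 1_U$ may be replaced there by a function in $C_c^\infty(U)$ equal to $1$ on $U'$. So $\mathcal G$ is a smooth map into $L^2$, and it vanishes at the base point. Its derivative in the first three variables is
\[
(\phi,\mu,\mathbf b)\longmapsto L\phi-\sum_{n=0}^D\mu_n\bar\psi^{\,n}-\mathbf b\cdot\nabla\bar\psi .
\]
The range of this map is closed. A function orthogonal to it lies in $\ker L$ and is orthogonal to $1,\bar\psi,\dots,\bar\psi^D,\partial_1\bar\psi,\partial_2\bar\psi$. By the choice of $D$ it vanishes. Hence the derivative is onto.

The implicit function theorem gives a continuous curve $(\psi_c,\mu_c,\mathbf b_c)$, equal to $(\bar\psi,0,\mathbf 0)$ at $c=0$, with $\mathcal G(\psi_c,\mu_c,\mathbf b_c,c)=0$. This is a semilinear equation depending smoothly on $\x$ and on the parameters. By elliptic regularity, $\psi_c$ is smooth and $\psi_c\to\bar\psi$ in $C^\infty$ as $c\to0$.

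Put $\theta_c=\Theta_c(\cdot,\psi_c)$ and $\Omega_c=m_c(\cdot,\psi_c)f_{\mu_c}(\theta_c)$. If $F_c$ is a primitive of $f_{\mu_c}$, then \eqref{grad} gives
\[
\Omega_c(\nabla\psi_c-c\mathbf q)=\nabla\big(F_c(\theta_c)\big).
\]
By Lemma \ref{mult}, $\mathbf b_c=\mathbf 0$ and $\Omega_c(\x-tc\,\mathbf q^\perp)$ solves \eqref{euler}. It is a travelling wave for small $c\ne0$, and $\Omega_c=-\Delta\psi_c\to\bar\omega$ in $C^\infty$. Lemma \ref{flip} now yields \eqref{inst}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}(ii)]
Let $\mathcal R=\mathcal R(\bar\omega)$ and $S(\theta)=\max_{w\in\mathcal R}\langle w,\theta\rangle$. The maximum exists by Lemma \ref{bur}, and $S$ is Lipschitz on $L^2$. For $\psi\in H^1(\T)$ set
\[
\Phi_c(\psi)=\frac12\int|\nabla\psi|^2d\x-S\big(\Theta_c(\cdot,\psi)\big)+\frac12\Big(\int\Theta_c(\cdot,\psi)\,d\x\Big)^2 .
\]
We minimize $\Phi_c$ on
\[
\mathcal B=\Big\{\psi\in H^1(\T)\ \Big|\ \|\psi-\bar\psi\|_{L^2}\le r_0,\ \int\psi\nabla\bar\psi\,d\x=\mathbf 0\Big\}.
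\]

\emph{Step 1: for small $r_0$, the only minimizer of $\Phi_0$ on $\mathcal B$ is $\bar\psi$.} Completing the square, we have
\[
\Phi_0(\psi)=\min_{w\in\mathcal R}\Big\{\frac12\|\nabla(\psi-Kw)\|_{L^2}^2-E(w)\Big\}+\frac12\Big(\int\psi\,d\x\Big)^2 .
\]
So the minimizers of $\Phi_0$ on $H^1$ are the functions $Kw$ with $w$ a maximizer of $E$ on $\mathcal R$. One of them is $\bar\psi\in\mathcal B$.

Suppose that minimizers $Kw_j\in\mathcal B$ converge to $\bar\psi$ in $L^2$. Then $w_j\to\bar\omega$ weakly in $L^2$, and hence strongly, since the norms agree. By hypothesis, $Kw_j=\bar\psi(\cdot-\mathbf a_j)$ for large $j$. Every limit point of $\mathbf a_j$ in $\T$ is a period of $\bar\psi$, so we may assume $\mathbf a_j\to\mathbf 0$. Then
\[
0=\int\bar\psi(\cdot-\mathbf a_j)\,\mathbf a_j\cdot\nabla\bar\psi\,d\x=-\|\mathbf a_j\cdot\nabla\bar\psi\|_{L^2}^2+o(|\mathbf a_j|^2).
\]
As the flow is non-parallel, $\mathbf a_j=\mathbf 0$ for large $j$. This proves the claim.

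\emph{Step 2: the perturbed minimizer.} The last two terms of $\Phi_c$ are bounded on $\mathcal B$ and continuous in $L^2$. So $\Phi_c$ has a minimizer $\psi_c\in\mathcal B$, and these minimizers are bounded in $H^1$. By \eqref{close}, $\Phi_c-\Phi_0\to0$ uniformly on $\mathcal B$ as $c\to0$. Step 1 then shows that $\psi_c\to\bar\psi$ in $L^2$. In particular the norm constraint is inactive for small $c$.

Put $\theta_c=\Theta_c(\cdot,\psi_c)$ and $\beta_c=\int\theta_c\,d\x$, so that $\beta_c\to0$. Choose $w_c\in\mathcal R$ with $S(\theta_c)=\langle w_c,\theta_c\rangle$. Replacing $S$ by $\langle w_c,\cdot\rangle$ does not decrease $\Phi_c$ and does not change its value at $\psi_c$. Hence $\psi_c$ also minimizes the resulting differentiable functional on $\mathcal B$. Its Euler--Lagrange equation is
\[
-\Delta\psi_c=\Omega_c+\mathbf b_c\cdot\nabla\bar\psi,\qquad\Omega_c=(w_c-\beta_c)\,m_c(\cdot,\psi_c).
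\]
The functions $\Omega_c$ are uniformly bounded. Testing with $\partial_i\bar\psi\in H^1$ shows that $\mathbf b_c$ is bounded. So $\psi_c$ is bounded in $W^{2,4}$ and converges to $\bar\psi$ in $C^1$. Lemma \ref{key} therefore applies for small $c$.

\emph{Step 3: conclusion.} Let $\mathbf u$ be a smooth divergence-free field on $\T$, with arbitrary mean, and let $X_\tau$ be its flow. Since $w_c\circ X_\tau^{-1}\in\mathcal R$, the function $\tau\mapsto\langle w_c,\theta_c\circ X_\tau\rangle$ is maximal at $\tau=0$. Thus $\int w_c\nabla\theta_c\cdot\mathbf u\,d\x=0$ for all such $\mathbf u$, which means that $w_c\nabla\theta_c$ is the gradient of a function on $\T$. By \eqref{grad}, so is
\[
\Omega_c(\nabla\psi_c-c\mathbf q)=(w_c-\beta_c)\nabla\theta_c .
\]
Lemma \ref{mult} shows that $\mathbf b_c=\mathbf 0$, and that $\Omega_c$ is the profile of a travelling wave for small $c\neq0$.

Now $\Omega_c=-\Delta\psi_c\to\bar\omega$ weakly in $L^2$. Also $\|\Omega_c-w_c\|_{L^\infty}\to0$ and $\|w_c\|_{L^2}=\|\bar\omega\|_{L^2}$. So the convergence is strong in $L^2$, and hence in every $L^p$ with $p<\infty$.

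To obtain \eqref{inst} with a smooth solution, fix a small $c\ne0$ and a time given by Lemma \ref{flip}, and mollify $\Omega_c$. For uniformly bounded vorticities, the velocity at a fixed time depends continuously in $L^2$ on the initial velocity \cite{Y}. This finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $\Sigma=\Sigma_\lambda$ spans $\R^2$, as it must if $\mathcal V_\lambda$ contains a non-parallel flow. We verify the hypotheses of Theorem \ref{gen}(i), with $f(s)=\lambda s$, on a dense subset of $\mathcal V_\lambda$.

\begin{proposition}\label{alg}
The non-parallel $\bar\psi\in\mathcal V_\lambda$ that satisfy \eqref{nd} with $f(s)=\lambda s$ contain an open dense subset of $\mathcal V_\lambda$.
\end{proposition}

\begin{proof}
Let $N=\#\Sigma$. For $z\in\mathbb C^\Sigma$ set
\[
\varphi_z=\sum_{\mathbf k\in\Sigma}z_{\mathbf k}e^{i\mathbf k\cdot\x},\qquad P_n(z)=\int\varphi_z^{\,n}\,d\x .
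\]
Call a monomial $z^m$ \emph{balanced} if $\sum_{\mathbf k}m_{\mathbf k}\mathbf k=\mathbf 0$. The balanced monomials span the algebra $\mathcal I$ of polynomials invariant under the translations $z_{\mathbf k}\mapsto e^{i\mathbf k\cdot\mathbf a}z_{\mathbf k}$, $\mathbf a\in\T$. Each $P_n$ lies in $\mathcal I$ and is homogeneous of degree $n$. By Gordan's lemma, $\mathcal I$ is generated by finitely many nonconstant balanced monomials $M_1,\dots,M_l$.

If $M_i(z)\ne0$, then $\mathbf 0$ is a convex combination of vectors $\mathbf k$ with $z_{\mathbf k}\ne0$. By Lemma \ref{dk}, each $M_i$ therefore vanishes on the common zero set of the $P_n$, $n\ge1$. The Nullstellensatz gives integers $e,D$ and polynomials $Q_{in}$ such that
\[
M_i^{\,e}=\sum_{n=1}^DQ_{in}P_n,\qquad i=1,\dots,l .
\]
After averaging over translations and taking homogeneous parts, we may assume that $Q_{in}\in\mathcal I$ has lower degree than $M_i^e$. A balanced monomial of large degree is the product of some $M_i^e$ and another balanced monomial. By induction on the degree, $\mathcal I$ is thus a finitely generated module over $\mathbb C[P_1,\dots,P_D]$. Consequently these two algebras have the same transcendence degree.

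The integer solutions $m$ of $\sum m_{\mathbf k}\mathbf k=\mathbf 0$ form a lattice of rank $N-2$. It contains $(1,\dots,1)$, because $\Sigma=-\Sigma$, so it is generated by its nonnegative elements. Monomials with linearly independent exponents are algebraically independent. Hence the transcendence degree is at least $N-2$. By the Jacobian criterion, some minor of order $N-2$ of the matrix $(\partial P_n/\partial z_{\mathbf k})$ is a nonzero polynomial.

The space $\mathcal V_\lambda$ is a real form of $\mathbb C^\Sigma$. So on an open dense subset of $\mathcal V_\lambda$ this minor and all the $z_{\mathbf k}$ are nonzero. Let $\bar\psi=\varphi_z$ belong to this subset. It is non-parallel, and the functionals
\[
dP_n(z)\phi=n\int\phi\,\bar\psi^{\,n-1}d\x,\qquad n\geq 1,
\]
have a common kernel of dimension at most $2$ in $\mathcal V_\lambda$. This kernel contains the independent functions $\partial_1\bar\psi$ and $\partial_2\bar\psi$, so it is spanned by them. This is \eqref{nd}.
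\end{proof}

\begin{proposition}\label{top}
The functions having an open streamline are dense in $\mathcal V_\lambda$.
\end{proposition}

\begin{proof}
Let $\Lambda_0=\{\mathbf a\mid\mathbf k\cdot\mathbf a\in2\pi\mathbb Z\ \ \forall\,\mathbf k\in\Sigma\}$ and $\mathbb T_0=\R^2/\Lambda_0$. The elements of $\mathcal V_\lambda$ are functions on $\mathbb T_0$, and they separate its points. The map $\T\to\mathbb T_0$ is a finite covering, so an open streamline on $\mathbb T_0$ lifts to open streamlines on $\T$. We may therefore work on $\mathbb T_0$.

At each point, the gradients of the elements of $\mathcal V_\lambda$ fill $\R^2$. By parametric transversality, almost every $\psi\in\mathcal V_\lambda$ is a Morse function. Near such a $\psi$ the critical points $\x_i$ vary smoothly, and the derivative of the $i$-th critical value in the direction $\phi$ is $\phi(\x_i)$. We can choose $\phi\in\mathcal V_\lambda$ for which these numbers are distinct. Hence the Morse functions with distinct critical values are dense in $\mathcal V_\lambda$.

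It is classical that such a function $\psi$ has an open streamline, and we recall why. For a regular value $s$, let $\rho(s)$ be the rank of
\[
H_1(\{\psi\le s\};\R)\longrightarrow H_1(\mathbb T_0;\R).
\]
This rank goes from $0$ to $2$. It increases by at most one at each critical value, since only one cell is attached. So $\rho(s)=1$ for some regular $s$.

Suppose that all components of $\{\psi=s\}$ are contractible. Each bounds a closed disc, and any two of these discs are nested or disjoint. The complement $W$ of their union is connected, $H_1(W;\R)\to H_1(\mathbb T_0;\R)$ is onto, and $\psi\neq s$ on $W$. If $\psi<s$ on $W$, then $\rho(s)=2$. If $\psi>s$ on $W$, then $\{\psi\le s\}$ lies in the discs and $\rho(s)=0$. Both cases are impossible, so some component of $\{\psi=s\}$ is an open streamline.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{alg} and \ref{top}, Theorem \ref{gen}(i) applies to a dense subset of $\mathcal V_\lambda$. So the $C^\infty$ closure of the set of profiles of smooth travelling waves contains this subset, and hence all of $\mathcal V_\lambda$. Since $\bar\omega$ is non-parallel, Lemma \ref{flip} gives \eqref{inst}.
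\end{proof}

\section{Proof of Theorem \ref{drift}}

Here $\T=\R^2/(2\pi\mathbb Z)^2$ and $\bar\omega=A\cos x_1+B\cos x_2$, with $(A,B)=(1,-1)$ or $0<A<B$. A function $g$ is called \emph{odd} if $g(-\x)=-g(\x)$. Let $\mathcal H$ be the orthogonal complement in $L^2$ of the constants and of $\mathcal V_1$. Set
\[
\mathcal A=I-K,\qquad J=\nabla^\perp\bar\omega\cdot\nabla .
\]
Both operators preserve parity, and $\frac12\le\mathcal A\le1$ on $\mathcal H$. If $g\in L^2$ and $Jg=0$ in distributions, then $g$ is a.e.\ constant on almost every closed streamline. The symbol $o(1)$ refers to $\delta\to0$ and is uniform in $t$ and $\eta_0$.

\subsection{The averaged equation}
By Theorem \ref{orb}, the projection of $\omega(t)$ onto $\mathcal V_1$ has the form $a(t,\x-\mathbf p(t))$, where
\[
a=A(t)\cos x_1+B(t)\cos x_2,\qquad |A(t)-A|+|B(t)-B|=o(1).
\]
Since the amplitudes do not vanish, $\mathbf p$ can be chosen smooth with $|\mathbf p(0)|\le C\delta$. Write
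\[
\tilde\omega(t,\x)=\omega(t,\x+\mathbf p(t))=a+\delta\eta,\qquad\eta(t)\in\mathcal H .
\]
Conservation of energy and enstrophy implies that $\langle\eta,\mathcal A\eta\rangle$ is constant, so $\|\eta\|_{L^2}\le\sqrt2$. In particular, $\|\tilde\omega-\bar\omega\|_{L^2}=o(1)$. With $\mathbf u=\nabla^\perp K\tilde\omega$ we have
\begin{equation}\label{frame}
\partial_t\tilde\omega+(\mathbf u-\dot{\mathbf p})\cdot\nabla\tilde\omega=0 .
\end{equation}
Test this with a smooth odd function $\varphi$. Since $a$ is even and $Ka=a$, we get
\begin{equation}\label{weak}
\frac d{dt}\langle\eta,\varphi\rangle=\frac1\delta\langle\dot{\mathbf p}\cdot\nabla a,\varphi\rangle+\langle\mathcal A\eta,\nabla^\perp a\cdot\nabla\varphi\rangle+\big\langle\eta,(\delta\nabla^\perp K\eta-\dot{\mathbf p})\cdot\nabla\varphi\big\rangle .
\end{equation}
For $\varphi=\sin x_1$ and $\varphi=\sin x_2$ the left side vanishes. It follows that
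\begin{equation}\label{speed}
|\dot{\mathbf p}|\le C\delta .
\end{equation}

\begin{lemma}\label{ave}
Consider solutions with parameters $\delta_j\to0$ and perturbations $\eta_{0,j}$, together with time intervals $I_j$ of length $\delta_j^{-1/2}$. Along a subsequence, $\eta_{0,j}$ converges weakly to some $\eta_*$, the mean of $\dot{\mathbf p}/\delta_j$ over $I_j$ converges to some $\mathbf c$, and the mean of the odd part of $\eta$ over $I_j$ converges weakly to some odd $\xi\in\mathcal H$. Moreover,
\begin{equation}\label{cell}
J\mathcal A\xi=\mathbf c\cdot\nabla\bar\omega .
\end{equation}
\end{lemma}

\begin{proof}
All three sequences are bounded. Average \eqref{weak} over $I_j$. The left side and the last term tend to zero, and $a\to\bar\omega$ in $C^1$ uniformly in time. Hence $\langle\mathbf c\cdot\nabla\bar\omega,\varphi\rangle+\langle\mathcal A\xi,J\varphi\rangle=0$ for odd $\varphi$. For even $\varphi$ both terms vanish by parity.
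\end{proof}

\begin{proof}[Proof of Theorem \ref{drift}(i)]
Antisymmetry under $(x_1,x_2)\mapsto(x_2,x_1)$ is preserved by \eqref{euler}. Therefore $p_1=p_2$, and $K\omega$ vanishes on the diagonal. So the velocity is tangent to the curve where $\zeta$ jumps, and \eqref{mom} gives
\[
\frac d{dt}\langle\omega,\zeta\rangle=\int\omega\,(v_1-v_2)\,d\x=0 .
\]
The function $\zeta=-2\sum_{n\ge1}n^{-1}\sin n(x_1-x_2)$ is odd, lies in $\mathcal H$, and is invariant under diagonal translations. Hence $\langle\eta(t),\zeta\rangle=\langle\eta_0,\zeta\rangle$ for all $t$. Tangency also gives $J\zeta=\partial_1\bar\omega+\partial_2\bar\omega$ in distributions.

In Lemma \ref{ave} we now have $\mathbf c=(c,c)$, and $\mathcal A\xi-c\zeta$ is an odd element of $\ker J$. Every nonempty regular level set of $\bar\omega$ is a single closed curve, invariant under $\x\mapsto-\x$. So $\mathcal A\xi=c\zeta$, and
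\[
\langle\eta_*,\zeta\rangle=\langle\xi,\zeta\rangle=c\,\langle\mathcal A^{-1}\zeta,\zeta\rangle
=8\pi^2c\sum_{n\ge1}\frac1{n^2-\frac12}=8\pi^2c\Big(1-\frac\pi{\sqrt2}\cot\frac\pi{\sqrt2}\Big).
\]
Thus $c=V(\eta_*)=\lim V(\eta_{0,j})$.

The sequences in Lemma \ref{ave} were arbitrary. Hence the mean of $\dot{\mathbf p}/\delta$ over any interval of length $\delta^{-1/2}$ equals $V(\eta_0)(1,1)+o(1)$. Divide $[0,t]$ into such intervals and use \eqref{speed} on the remainder. We obtain
\begin{equation}\label{sum}
|\mathbf p(t)-\delta t\,V(\eta_0)(1,1)|\le o(1)\,\delta t+C\delta^{1/2},
\end{equation}
which proves (i).
\end{proof}

\subsection{Almost conserved quantities}\label{almost}
Now let $0<A<B$ and $d=B-A$. For $|s|<d$, the level set $\{\bar\omega=s\}$ consists of two graphs over the $x_1$-circle, which are exchanged by $\x\mapsto-\x$. The other regular level sets are connected. Put $\sigma=\operatorname{sgn}(\sin x_2)$ on $\{|\bar\omega|<d\}$ and $\sigma=0$ elsewhere. Then the odd elements of $\ker J$ are the $L^2$ functions of the form $\varrho(\bar\omega)\sigma$. Evenness in $x_1$ and integration in $x_2$ give
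\begin{equation}\label{pair}
\langle\varrho(\bar\omega)\sigma,\partial_1\bar\omega\rangle=0,\qquad
\langle\varrho(\bar\omega)\sigma,\partial_2\bar\omega\rangle=-4\pi\int_{-d}^d\varrho(s)\,ds .
\end{equation}

We need a symmetric version of the construction in Section \ref{chan}, and we reuse the letters $\chi$ and $Y$. Take $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,-d/2]$ and $\chi=0$ on $[d/2,\infty)$. Take $\vartheta\in C_c^\infty(-d/4,d/4)$ with $\vartheta=1$ on $[-d/8,d/8]$. For $|x_2|\le\pi$ and $s\in\R$ define
\begin{equation}\label{Z}
\begin{split}
Y(\x)&=x_2-\pi\operatorname{sgn}(x_2)\,\chi(\bar\omega(\x)),\\
Z(\x,s)&=Y(\x)+\pi\sigma(\x)\,\vartheta(\bar\omega(\x)-s)\big[\chi(\bar\omega(\x))-\chi(s)\big].
\end{split}
\end{equation}
We have $\bar\omega\ge d$ on $\{x_2=0\}$ and $\bar\omega\le-d$ on $\{x_2=\pm\pi\}$, so $Y$ is smooth on $\T$. The second term of $Z$ vanishes where $|\bar\omega|\ge3d/4$, and also for large $|s|$. Thus $Z$ is smooth, odd in $\x$, and has bounded derivatives. Differentiation shows that $\nabla_{\x}Z-\mathbf e_2$ is parallel to $\nabla\bar\omega$, and that
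\begin{equation}\label{Zgrad}
\nabla_{\x}Z(\x,s)=\mathbf e_2\qquad\text{if }|s-\bar\omega(\x)|<d/8 .
\end{equation}

Let $\mathcal N$ be the closed space of odd $g\in\mathcal H$ such that $Jg=\mathbf c(g)\cdot\nabla\bar\omega$ for some vector $\mathbf c(g)$. The map $g\mapsto\mathbf c(g)$ is linear and bounded, as one sees by testing with $\sin x_1$ and $\sin x_2$.

\begin{lemma}\label{span}
We have $c_2(g)=0$ for all $g\in\mathcal N$. The space $\mathcal N$ is the closed span of
\begin{equation}\label{gens}
h_0=Y-\pi\bar\omega\chi'(\bar\omega)\sigma\qquad\text{and}\qquad G'(\bar\omega)\sigma,\quad G\in C_c^\infty(-d,d).
\end{equation}
Moreover, $c_1(h_0)=-1$.
\end{lemma}

\begin{proof}
Test $Jg=\mathbf c\cdot\nabla\bar\omega$ with $\varrho(\bar\omega)\sigma$, where $\varrho\in C_c^\infty(-d,d)$ has nonzero integral. By \eqref{pair}, $c_2=0$.

Since $\nabla Y=\mathbf e_2-\pi\chi'(\bar\omega)\sigma\nabla\bar\omega$, we have $Jh_0=JY=-\partial_1\bar\omega$. The function $h_0$ is odd, and it is even in $x_1$, so it is orthogonal to $1,\cos x_1,\cos x_2,\sin x_1$. Integration by parts gives $\langle Y,\partial_2\bar\omega\rangle=\pi\langle\bar\omega\chi'(\bar\omega)\sigma,\partial_2\bar\omega\rangle$, so it is also orthogonal to $\sin x_2$. Hence $h_0\in\mathcal N$ and $\mathcal N=\R h_0\oplus(\mathcal N\cap\ker J)$.

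By \eqref{pair}, $\mathcal N\cap\ker J$ consists of the functions $\varrho(\bar\omega)\sigma\in L^2$ with $\int\varrho\,ds=0$. This is one continuous linear condition, so the functions with $\varrho\in C_c^\infty(-d,d)$ and $\int\varrho\,ds=0$ are dense among them.
\end{proof}

\begin{lemma}\label{cons}
For each function $h$ in \eqref{gens}, $|\langle\eta(t)-\eta_0,h\rangle|\le o(1)(1+\delta t)$.
\end{lemma}

\begin{proof}
For $h=h_0$, put $\Gamma(\x,s)=sZ(\x,s)$ and $\kappa=1$. For $h=G'(\bar\omega)\sigma$, put $\Gamma(\x,s)=G(s)\gamma(\bar\omega(\x))\sigma(\x)$ and $\kappa=0$, where $\gamma\in C_c^\infty(-d,d)$ equals $1$ near the support of $G$. In both cases $\Gamma$ is smooth and odd in $\x$, $\partial_s^2\Gamma$ is bounded, and $\partial_s\Gamma(\cdot,\bar\omega)=h$. Furthermore
\[
\nabla_{\x}\Gamma=\kappa s\,\mathbf e_2+\mathbf R(\x,s),
\]
where $\mathbf R$ is parallel to $\nabla\bar\omega$ and $|\mathbf R|\le C(1+|s|)$. For some fixed $r>0$, $\mathbf R$ vanishes when $|s-\bar\omega(\x)|<r$.

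Using \eqref{frame} and $\int\tilde\omega\,d\x=\int\tilde\omega u_2\,d\x=0$, we find
\[
\frac d{dt}\int\Gamma(\x,\tilde\omega)\,d\x=\int(\mathbf u-\dot{\mathbf p})\cdot(\nabla_{\x}\Gamma)(\x,\tilde\omega)\,d\x
=\int(\mathbf u-\dot{\mathbf p}-\nabla^\perp\bar\omega)\cdot\mathbf R(\x,\tilde\omega)\,d\x .
\]
For small $\delta$ we have $|\mathbf R(\x,\tilde\omega)|\le C\delta|\eta|\mathbf 1_{\{\delta|\eta|\ge r/2\}}$. This function is $O(\delta^2)$ in $L^1$ and $O(\delta^{3/2})$ in $L^{4/3}$. The other factor is the sum of $\nabla^\perp(a-\bar\omega)-\dot{\mathbf p}$, which is $o(1)$ in $L^\infty$, and $\delta\nabla^\perp K\eta$, which is $O(\delta)$ in $L^4$. So the time derivative is $o(1)\delta^2$.

On the other hand, $\Gamma(\x,a(t,\x))$ is odd. Taylor's formula therefore gives
\[
\int\Gamma(\x,\tilde\omega)\,d\x=\delta\langle\eta,\partial_s\Gamma(\cdot,a)\rangle+O(\delta^2)=\delta\big(\langle\eta,h\rangle+o(1)\big).
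\]
It remains to note that $\langle\eta(0),h\rangle=\langle\eta_0,h(\cdot-\mathbf p(0))\rangle=\langle\eta_0,h\rangle+O(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drift}(ii)]
For $\eta_0\in L^2$, the Riesz theorem gives a unique $g\in\mathcal N$ with
\begin{equation}\label{riesz}
\langle\mathcal A^{-1}g,h\rangle=\langle\eta_0,h\rangle\qquad\forall\,h\in\mathcal N .
\end{equation}
Define $V(\eta_0)=c_1(g)$. This is a bounded linear functional. It is nonzero, because $V(\mathcal A^{-1}h_0)=-1$.

Apply Lemma \ref{ave} with $I_j\subset[0,(\varepsilon\delta_j)^{-1}]$. By \eqref{cell}, $g=\mathcal A\xi$ lies in $\mathcal N$ and $\mathbf c=\mathbf c(g)$. By Lemmas \ref{span} and \ref{cons}, $g$ satisfies \eqref{riesz} with $\eta_*$ in place of $\eta_0$. Hence $\mathbf c=V(\eta_*)(1,0)$. Arguing as for \eqref{sum}, we get
\[
|\mathbf p(t)-\delta t\,V(\eta_0)(1,0)|\le o(1)\,\varepsilon^{-1}+C\delta^{1/2}\qquad\text{for }0\le t\le(\varepsilon\delta)^{-1}.
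\]
For fixed $\varepsilon$, the right side is at most $\varepsilon$ once $\delta$ is small.
\end{proof}

\section{Proof of Theorem \ref{par}}

Since $\nu<1$, the least eigenspace is spanned by $\cos x_2$ and $\sin x_2$. As in Section 5, conservation of energy and enstrophy gives a smooth phase $p(t)$, with $|p(0)|\le C\delta$, such that
\[
\tilde\omega(t,\x):=\omega(t,\x+p(t)\mathbf e_2)=B(t)\cos x_2+\delta\eta,\qquad |B(t)-1|\le C\delta,\quad\|\eta\|_{L^2}\le C .
\]
Here $\eta$ is orthogonal to the least eigenspace. Equations \eqref{frame} and \eqref{weak} remain valid with $\mathbf p=p\,\mathbf e_2$, and the choice $\varphi=\sin x_2$ gives $|\dot p|\le C\delta$.

Define $Z$ by \eqref{Z} with $\bar\omega=\cos x_2$ and $d=1$. It does not depend on $x_1$, so $\nabla_{\x}Z=(1+R)\mathbf e_2$ with $R$ bounded. By \eqref{Zgrad} and Chebyshev's inequality, $R(\x,\tilde\omega)$ vanishes outside a set of measure at most $C\delta^2$. From \eqref{frame} and $\int u_2\,d\x=0$ we obtain
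\[
|\T|\,\dot p+\frac d{dt}\int Z(\x,\tilde\omega)\,d\x=\int(u_2-\dot p)\,R(\x,\tilde\omega)\,d\x .
\]
Since $u_2=-\delta\,\partial_1K\eta$, the Sobolev inequality in two dimensions gives $\|u_2\|_{L^q}\le C\sqrt q\,\delta$ for all $q\ge2$. By H\"older's inequality, the right side is at most $C\sqrt q\,\delta^{3-2/q}$ in absolute value. For $q=|\log\delta|$ this is $C\delta^3|\log\delta|^{1/2}$.

Finally, $Z(\x,\cos x_2)$ is odd and $Z$ is Lipschitz in $s$, so $|\int Z(\x,\tilde\omega)\,d\x|\le C\delta$. Integration in time yields
\[
|p(t)|\le C\delta+C\delta^3|\log\delta|^{1/2}\,t .
\]
The theorem follows from $\|\omega(t)-\cos x_2\|_{L^2}\le C\delta+C|p(t)|$. \qed

\end{document}
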